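\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{The rigid c-map and hypercomplex manifolds of positive Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a compact special complex manifold and a parallel lattice in an extension of its tangent bundle, we construct a compact hypercomplex manifold and compute its canonical ring. As a consequence, we show that the Kodaira dimension of a compact hypercomplex manifold can be positive. For all $k\geq 1$ and $n\geq 2k+1$ we obtain an example of real dimension $4n$ which has Kodaira dimension $k$ for one pair of opposite induced complex structures and $-\infty$ for all the others. Furthermore, the curves which occur as canonical models of compact hypercomplex manifolds of real dimension $16$ are dense in the moduli space of curves of each genus $g\geq 2$.
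\end{abstract}

\tableofcontents

\section{Introduction}

The canonical bundle of a hypercomplex manifold is topologically trivial for every induced complex structure, but it need not be holomorphically trivial. On a compact manifold, its Kodaira dimension $\kappa$ is known to be at most zero in the main classes studied so far. In real dimension four this follows from Boyer's classification \cite{Bo}. In the presence of an HKT metric it follows from the work of Alexandrov and Ivanov \cite{AI}, and Fusi and Gentili \cite{FG} have obtained restrictions on $\kappa$ from weaker metric conditions. Hypercomplex nilmanifolds have trivial canonical bundle \cite{BDV}. Andrada and Tolcachier \cite{AT} found solvmanifolds whose canonical bundle is trivial for some induced complex structures and not for others. These results leave open whether $\kappa\leq 0$ holds for \emph{every} compact hypercomplex manifold. To our knowledge, no example with $\kappa>0$ was known.

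In this paper we answer this question in the negative. For all $k\geq1$ and $n\geq 2k+1$ we construct a compact hypercomplex manifold $(M,(I_1,I_2,I_3))$ of real dimension $4n$ with $\kappa(M,I_1)=k$ (Theorem~\ref{main}). The canonical bundle of $(M,I_1)$ is the pull-back of the ample canonical bundle of a projective manifold under a holomorphic submersion. Every induced complex structure other than $\pm I_1$ has Kodaira dimension $-\infty$. The smallest example has real dimension $12$ and is written out in Example~\ref{ex12}.

Our starting point is the generalized rigid c-map of Cort\'es and Hasegawa \cite{CH}. It defines a hypercomplex structure on the tangent bundle of a special complex manifold $N$ without using a metric. For this reason it is compatible with the dilations of a conical special complex manifold, and we may divide by them to make $N$ compact. The dilations do not preserve any lattice in $TN$. We therefore enlarge $TN$ by a flat quaternionic vector bundle $W$, on which the volume changes in the opposite way, and divide by a lattice in $TN\oplus W$ (Definition~\ref{ext}). The canonical bundle of the quotient is the pull-back of the bundle of half-densities of $N$ (Theorem~\ref{cmap}). In Section~\ref{base:sec} we describe manifolds $N$ for which this bundle has many holomorphic sections. In Section~\ref{main:sec} we obtain $W$ and the lattice from an order in a quaternion algebra.

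The canonical models in Theorem~\ref{main} are arithmetic quotients of polydiscs. This is not a general feature of the construction. Using a cubic field, we show that a dense set of curves of each genus $g\geq2$ occurs in real dimension $16$ (Theorem~\ref{dense}).

Several ingredients have precedents. For $W=0$ and parallel complex structure on $N$, our quotient is the quaternionic double of Soldatenkov and Verbitsky \cite{SV}, whose canonical bundle is always trivial. Flat quaternionic bundles were used to enlarge hypercomplex Lie groups by Barberis and Fino \cite{BF}. Balancing a dilation by its Galois conjugates is the idea behind Inoue surfaces \cite{In} and Oeljeklaus--Toma manifolds \cite{OT}. Torus bundles defined by quaternion orders go back to Kuga \cite{Ku}.

We do not decide whether $\kappa>0$ is possible in real dimension $8$, nor whether the range $n\geq 2k+1$ is optimal. The diagram below collects the spaces in the construction. Here $C\subset\C^2$ is a cone over the upper half-plane $\mathfrak h$, $\Gamma$ is a cocompact group and $E$ is a group of dilations.
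\[
\begin{CD}
C^k @>{/(\Gamma\times E)}>> N @<{\pi}<< M=(TN\oplus W)/\Lambda\\
@VVV @V{p}VV @VV{f}V\\
\mathfrak h^k @>{/\Gamma}>> S @= \mathrm{Proj}\,R(M,I_1)
\end{CD}
\]

\section{Preliminaries}

In this section we fix the notation, describe the canonical bundle in terms of parallel densities and recall the generalized rigid c-map. All our manifolds are connected.

A \textsf{hypercomplex structure} on a manifold $M$ of dimension $4n$ is a triple of integrable complex structures with $I_1I_2=-I_2I_1=I_3$. They are parallel for a unique torsion-free connection $\nabla^0$, the \textsf{Obata connection} \cite{O}. The \textsf{induced complex structures} are the operators $L=\sum a_\alpha I_\alpha$ with $(a_1,a_2,a_3)\in S^2$.

The \textsf{canonical ring} of a compact complex manifold $X$ is
\[ R(X)=\bigoplus_{m\geq0}H^0(X,K_X^m). \]
The \textsf{Kodaira dimension} $\kappa(X)$ is $-\infty$ if $R(X)=\C$, and is the transcendence degree of $R(X)$ minus one otherwise. If $K_X$ is ample, then $\kappa(X)=\dim_\C X$ and $X=\mathrm{Proj}\,R(X)$.

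By a \textsf{density} on a real vector space we mean a positive function $\mu$ on its bases such that $\mu(ge)=|\det g|\,\mu(e)$. The following fact is well known, see \cite{Ve}. We include the proof since we need the dependence on $\mu$.

\begin{lemma}\label{vol}
Let $L$ be an induced complex structure on a hypercomplex manifold. To every $\nabla^0$-parallel density $\mu$ on an open set one can assign an $L$-holomorphic volume form $\Phi_{L,\mu}$ on that set. The assignment is compatible with restriction, and $\Phi_{L,c\mu}=c^{1/2}\Phi_{L,\mu}$ for all constants $c>0$.
\end{lemma}

\begin{proof}
Fix an induced complex structure $L'$ anticommuting with $L$. If $e_1,\dots,e_n$ is a quaternionic basis of $T_xM$, then $e_1,L'e_1,\dots,e_n,L'e_n$ is a complex basis for $L$. Define a $(2n,0)$-form by
\[
\Phi_{L,\mu}(e_1,L'e_1,\dots,e_n,L'e_n)=\mu(e_1,Le_1,L'e_1,LL'e_1,\dots,LL'e_n)^{1/2}.
\]
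The complex determinant of an element of $\mathrm{GL}(n,\HH)$ is a positive real number whose square is its real determinant. Hence the definition is independent of the basis. The form is built from parallel tensors, so it is parallel. Since $\nabla^0$ is torsion-free, it is closed and therefore holomorphic.
\end{proof}

\begin{lemma}\label{descent}
Let $q:X\to X'$ be a surjective holomorphic submersion with compact connected fibers and $\mathcal F$ a holomorphic line bundle on $X'$. Then $q^*:H^0(X',\mathcal F)\to H^0(X,q^*\mathcal F)$ is an isomorphism.
\end{lemma}

\begin{proof}
In a local holomorphic frame of $\mathcal F$, a section of $q^*\mathcal F$ is a holomorphic function. It is constant on the fibers. The induced function on $X'$ is holomorphic because $q$ has local holomorphic sections.
\end{proof}

A \textsf{special complex manifold} $(N,J,\nabla)$ is a complex manifold with a flat torsion-free connection such that $A:=\nabla J$ satisfies $A_XY=A_YX$ \cite{ACD}. It is \textsf{conical} if it is equipped with a vector field $\xi$ such that $\nabla\xi=\mathrm{id}$ and $L_\xi J=0$. We denote the $\nabla$-horizontal and the vertical lift of a vector field $X$ to $TN$ by $X^h$ and $X^v$.

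\begin{theorem}[{\cite[Theorem 6.5 and its proof]{CH}}]\label{CHthm}
For every special complex manifold $(N,J,\nabla)$, the operators
\begin{equation}\label{I}
\begin{aligned}
I_1(X^h+Y^v)&=(JX)^h-(JY)^v,\\
I_2(X^h+Y^v)&=Y^h-X^v,\\
I_3(X^h+Y^v)&=(JY)^h+(JX)^v
\end{aligned}
\end{equation}
form a hypercomplex structure on $TN$. With $\nabla'=\nabla-\frac12JA$, its Obata connection is given by
\begin{equation}\label{obata}
\begin{aligned}
\nabla^0_{X^h}Y^h&=(\nabla'_XY)^h,&\quad \nabla^0_{X^h}Y^v&=(\nabla'_XY)^v,\\
\nabla^0_{X^v}Y^h&=-\tfrac12(JA_XY)^v,& \nabla^0_{X^v}Y^v&=\tfrac12(JA_XY)^h.
\end{aligned}
\end{equation}
\end{theorem}

The horizontal and vertical subbundles of $T(TN)$ are both copies of $TN$. Thus a density $\nu$ on $N$ gives a density $\nu\otimes\nu$ on $TN$.

\begin{lemma}\label{par}
If $\nu$ is $\nabla$-parallel, then $\nu\otimes\nu$ is $\nabla^0$-parallel.
\end{lemma}

\begin{proof}
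Take a local $\nabla$-parallel frame of $N$. Its lifts form a frame of $TN$ on which $\nu\otimes\nu$ is constant, so it suffices to show that the connection matrix in this frame is trace-free. By (\ref{obata}), the matrix is block off-diagonal in the direction $X^v$ and has trace $-\mathrm{Tr}(JA_X)$ in the direction $X^h$. The latter vanishes since $JA_X$ anticommutes with $J$.
\end{proof}

\section{A compact version of the rigid c-map}

In this section we divide an extension of $TN$ by a lattice and determine the pluricanonical forms of the quotient. Let $(N,J,\nabla)$ be a special complex manifold.

\begin{definition}\label{ext}
A \textsf{lattice extension} $(W,\Lambda)$ of $N$ consists of
\begin{itemize}
\item a flat real vector bundle $W\to N$ with three parallel endomorphisms satisfying the quaternionic relations, and
\item a bundle $\Lambda\subset TN\oplus W$ of lattices of full rank, invariant under parallel transport.
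\end{itemize}
It is called \textsf{dense} if the projection of $\Lambda_x$ to $T_xN$ has dense image for all $x\in N$.
\end{definition}

Set $M:=(TN\oplus W)/\Lambda$ and let $\pi:M\to N$ be the projection.

\begin{lemma}\label{hyp}
The manifold $M$ carries a natural hypercomplex structure. The map $\pi:(M,I_1)\to(N,J)$ is a holomorphic submersion with compact connected fibers. If $\nabla J=0$, then the Obata connection of $M$ is flat.
\end{lemma}

\begin{proof}
Let $U\subset N$ be a simply connected domain of affine coordinates $x$, and let $y$ be the associated fiber coordinates on $TU$. Parallel transport identifies $(TN\oplus W)|_U$ with $TU\times W_0$ for a quaternionic vector space $W_0$. We give this product the product hypercomplex structure, using Theorem~\ref{CHthm} on $TU$. The transition functions of $W$ are locally constant and quaternionic linear, so these structures agree on overlaps.

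In the coordinates $(x,y,w)$, the coefficients of $I_1,I_2,I_3$ depend only on $x$. Local sections of $\Lambda$ are parallel and so act by constant translations in $(y,w)$. Hence the structure descends to $M$. By (\ref{I}) we have $\pi_*I_1=J\pi_*$, and the fibers of $\pi$ are tori. If $\nabla J=0$, then the coefficients are constant and the Obata connection is the flat connection of these coordinates.
\end{proof}

Let $\LL_N$ be the complexification of the bundle of half-densities of $N$. Its local frames $\nu^{1/2}$, where $\nu$ is a local $\nabla$-parallel density, have locally constant transition functions. They make $\LL_N$ a flat holomorphic line bundle. Its pull-back to $M$ is flat, hence holomorphic for every induced complex structure.

\begin{lemma}\label{can}
For every induced complex structure $L$ we have $K_{(M,L)}\cong\pi^*\LL_N$ as holomorphic line bundles.
\end{lemma}

\begin{proof}
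Let $\nu$ be a parallel density on $U$. There is a unique density $\nu_W$ on $W|_U$ such that $\Lambda$ has covolume one for $\nu\otimes\nu_W$. It is parallel because $\Lambda$ and $\nu$ are. On the local product $TU\times W_0$ put
\[ \mu_\nu:=\nu\otimes\nu\otimes\nu_W. \]
This density descends to $\pi^{-1}(U)$ and is $\nabla^0$-parallel by Lemma~\ref{par}. Replacing $\nu$ by $c\nu$ replaces $\nu_W$ by $c^{-1}\nu_W$, so $\mu_{c\nu}=c\mu_\nu$. By Lemma~\ref{vol}, the holomorphic volume forms $\Phi_\nu:=\Phi_{L,\mu_\nu}$ satisfy $\Phi_{c\nu}=c^{1/2}\Phi_\nu$. Therefore $\nu^{1/2}\mapsto\Phi_\nu$ defines the required isomorphism.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}[Compact rigid c-map]\label{cmap}
Let $(W,\Lambda)$ be a lattice extension of a compact special complex manifold $(N,J,\nabla)$. Then $M=(TN\oplus W)/\Lambda$ is a compact hypercomplex manifold of dimension $2\dim N+\mathrm{rank}\,W$ with the following properties.
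\begin{enumerate}
\item[(1)] $K_{(M,I_1)}\cong\pi^*\LL_N$ and $R(M,I_1)\cong\bigoplus_{m\geq0}H^0(N,\LL_N^m)$.
\item[(2)] If the extension is dense and $N$ has no global parallel density, then $\kappa(M,L)=-\infty$ for all induced complex structures $L\neq\pm I_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemmas~\ref{hyp}, \ref{can} and \ref{descent}.

For (2), let $s$ be a holomorphic section of $K_{(M,L)}^m$ with $m\geq1$. Over $U$ write $s=h\Phi_\nu^m$, where $h$ is an $L$-holomorphic function on $\pi^{-1}(U)$. Fix $x\in U$. The map $W_x\to M$, $w\mapsto[0,w]$, is $L$-holomorphic, and its image lies in the compact torus $\pi^{-1}(x)$. By Liouville's theorem, $h$ is constant on this image. The image is dense in $\pi^{-1}(x)$ because the extension is dense. Hence $dh$ vanishes on $\mathcal V:=\ker\pi_*$. Since $h$ is holomorphic, $dh$ also vanishes on $L\mathcal V$.

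Write $L=\sum a_\alpha I_\alpha$. From (\ref{I}) we obtain
\[ \pi_*(LX^v)=(a_2+a_3J)X. \]
The operator $a_2+a_3J$ is invertible for $L\neq\pm I_1$. Thus $\mathcal V+L\mathcal V=TM$, and $h$ is constant.

Replacing $\nu$ by $c\nu$ replaces $h$ by $c^{-m/2}h$. So the local expressions $|h|^{2/m}\nu$ agree on overlaps. If $s\neq0$, they define a global parallel density on $N$, contrary to the assumption.
\end{proof}

\begin{remark}\label{small}
If $W=0$, then $\Lambda$ determines a parallel density on $N$, and all canonical bundles of $M$ are trivial. If $\dim_\C N\leq1$, then the flat bundles $\LL_N^m$ have at most one independent holomorphic section. Hence Theorem~\ref{cmap} can give $\kappa>0$ only when $\dim M\geq12$.
\end{remark}

\section{Compact quotients of conical special complex manifolds}\label{base:sec}

In this section we describe the manifolds $N$ to which Theorem~\ref{cmap} will be applied. We identify the space $M_2(\R)$ of real $2\times2$ matrices with $\C^2$ by
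\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto(z_1,z_2)=(a\sqrt{-1}+b,\;c\sqrt{-1}+d).
\]
Left multiplication by a real matrix is then its standard complex linear action on $\C^2$. The group $\mathrm{GL}^+(2,\R)$ becomes the cone
\[ C=\{z\in\C^2\mid \mathrm{Im}(z_1\bar z_2)>0\}. \]
With the standard flat connection and the position vector field, $C$ is a conical special complex manifold with $\nabla J=0$. The functions $\tau=z_1/z_2$ and $t=z_2$ identify $C$ with $\mathfrak h\times\C^*$.

Fix $k\geq1$. We call a subgroup $\Gamma\subset\SL(2,\R)^k$ \textsf{admissible} if it is discrete and cocompact and no element other than the identity has a fixed point in $\mathfrak h^k$. For such a group, $S:=\Gamma\backslash\mathfrak h^k$ is a compact complex manifold. The product of the Poincar\'e metrics has negative Ricci form, so $K_S$ is ample by Kodaira's embedding theorem.

Let $E$ be a lattice in the multiplicative group $(\R^{>0})^k$. Then $\Gamma\times E$ is a discrete cocompact subgroup of $C^k=\SL(2,\R)^k\times(\R^{>0})^k$. It acts on $C^k$ by complex linear maps, so
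\[ N:=(\Gamma\times E)\backslash C^k \]
is a compact special complex manifold with $\nabla J=0$. For $k=1$ it is an elliptic bundle over a curve with a holomorphic affine structure, compare \cite{IKO}.

\begin{lemma}\label{base}
The functions $\tau_1,\dots,\tau_k$ induce a surjective holomorphic submersion $p:N\to S$ with compact connected fibers. We have $\LL_N\cong K_N\cong p^*K_S$, and $N$ has no global parallel density.
\end{lemma}

\begin{proof}
An element $(\gamma,u)\in\Gamma\times E$ acts on the $j$-th factor by
\begin{equation}\label{act}
(\tau_j,t_j)\longmapsto\left(\frac{a_j\tau_j+b_j}{c_j\tau_j+d_j},\;u_j(c_j\tau_j+d_j)t_j\right).
\end{equation}
Since $\Gamma$ acts freely on $\mathfrak h^k$, the map $p$ is a holomorphic fiber bundle whose fiber is the compact complex torus $(\C^*)^k/E$.

The holomorphic volume form $\omega=\bigwedge_j(dz_{j,1}\wedge dz_{j,2})$ on $C^k$ is parallel. Under $(\gamma,u)$ it is multiplied by the positive number $\chi(u)=\prod_ju_j^2$. The parallel density $\nu=|\omega\wedge\bar\omega|$ is multiplied by $\chi(u)^2$. Hence $\nu^{1/2}\mapsto\omega$ defines an isomorphism $\LL_N\cong K_N$. The character $\chi$ is non-trivial on the lattice $E$, so no constant multiple of $\nu$ descends to $N$.

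Finally, consider the holomorphic volume form $\bigwedge_j(d\tau_j\wedge dt_j/t_j)$. By (\ref{act}), it is multiplied by $\prod_j(c_j\tau_j+d_j)^{-2}$ under $(\gamma,u)$. The form $d\tau_1\wedge\dots\wedge d\tau_k$ on $\mathfrak h^k$ is multiplied by the same factor under $\gamma$. This gives $K_N\cong p^*K_S$.
\end{proof}

\section{Hypercomplex manifolds of positive Kodaira dimension}\label{main:sec}

We now construct lattice extensions of the manifolds of the last section and prove the main theorem.

Let $F$ be a number field of degree $d$ with ring of integers $\OO_F$. Let $B$ be a quaternion algebra over $F$, let $\OO\subset B$ be an $\OO_F$-order, and let $\OO^1\subset\OO$ be the group of elements of reduced norm one. We assume that
\begin{equation}\label{ass}
B\text{ splits at exactly }k\text{ real places }\sigma_1,\dots,\sigma_k,\text{ where }1\leq k<d.
\end{equation}
Then there is a decomposition of real algebras
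\[ B\otimes_\Q\R=M_2(\R)^k\oplus B',\qquad \dim_\R B'=4(d-k), \]
in which $\OO$ is a lattice of full rank. The algebra $B'$ has a factor $\HH$ for each remaining real place and a factor $M_2(\C)\cong\HH\otimes_\R\C$ for each complex place. In particular, it contains $\HH$ as a unital subalgebra. Right multiplication by the standard quaternion units $\mathbf i$, $\mathbf j$ and $-\mathbf k$ gives three endomorphisms of $B'$. They satisfy the quaternionic relations and commute with all left multiplications.

Let $\sigma:B\to M_2(\R)^k$ be the projection. It is injective because $B$ is simple, and it maps $\OO^1$ into $\SL(2,\R)^k$. An element $u\in F$ is mapped to the scalar matrices $(\sigma_1(u),\dots,\sigma_k(u))$.

\begin{lemma}\label{units}
There is a subgroup $E\subset\OO_F^\times$ such that $\sigma(E)$ is a lattice in $(\R^{>0})^k$. Moreover, $\sigma(\OO)$ is dense in $M_2(\R)^k$.
\end{lemma}

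\begin{proof}
By Dirichlet's unit theorem, the logarithmic image of $\OO_F^\times$ spans the hyperplane $\sum x_v=0$, where $v$ runs over the archimedean places. Since $k<d$, there is such a place other than $\sigma_1,\dots,\sigma_k$. So the hyperplane projects onto the first $k$ coordinates. Choose $k$ units whose projections are linearly independent, and let $E$ be generated by their squares.

The lattice $\sigma(E)$ contains an element $\sigma(u)$ with $\sigma_j(u)<1$ for all $j\leq k$. Choose $b_1,\dots,b_{4k}\in\OO$ whose images form a real basis of $M_2(\R)^k$. For every $l\geq1$, the vectors $\sigma(u^lb_i)$ form a basis contained in the group $\sigma(\OO)$. They tend to zero as $l\to\infty$, which proves the density.
\end{proof}

\begin{proposition}\label{arith}
Assume {\rm(\ref{ass})}, and let $\Gamma\subset\OO^1$ be a subgroup such that $\sigma(\Gamma)$ is admissible. Put $S=\sigma(\Gamma)\backslash\mathfrak h^k$. Then there are a compact hypercomplex manifold $M$ of dimension $4(d+k)$ with flat Obata connection and a surjective holomorphic submersion $f:(M,I_1)\to S$ such that
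\[ K_{(M,I_1)}\cong f^*K_S,\qquad R(M,I_1)\cong R(S). \]
For all induced complex structures $L\neq\pm I_1$ we have $\kappa(M,L)=-\infty$.
\end{proposition}

\begin{proof}
Take $E$ as in Lemma~\ref{units} and set $\Delta=\Gamma\times E$. This group acts on $C^k$ through $\sigma$, and the quotient $N$ is one of the manifolds of Section~\ref{base:sec}.

Let $(\gamma,u)\in\Delta$ act on $B\otimes_\Q\R$ by left multiplication with $u\gamma\in\OO^\times$. This action preserves the lattice $\OO$, the two summands, and the three endomorphisms of $B'$. On $M_2(\R)^k$ it is the differential of the action on $C^k$. Therefore
\[ \Delta\backslash\bigl(C^k\times(B\otimes_\Q\R)\bigr)=TN\oplus W,\qquad W:=\Delta\backslash(C^k\times B'), \]
as flat vector bundles. Together with $\Lambda:=\Delta\backslash(C^k\times\OO)$, the bundle $W$ is a lattice extension of $N$. It is dense by Lemma~\ref{units}.

Let $M$ be the manifold given by Theorem~\ref{cmap}, and set $f=p\circ\pi$. Its dimension is $8k+4(d-k)=4(d+k)$, and its Obata connection is flat by Lemma~\ref{hyp}. By Theorem~\ref{cmap}(1) and Lemma~\ref{base}, we have $K_{(M,I_1)}\cong f^*K_S$. Applying Lemma~\ref{descent} to $p$, we get
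\[ R(M,I_1)\cong\bigoplus_{m\geq0}H^0(N,p^*K_S^m)\cong R(S). \]
The last assertion follows from Theorem~\ref{cmap}(2) and Lemma~\ref{base}.
\end{proof}

To apply the proposition, we use a classical result \cite[Chapter IV, Theorem 1.1]{Vi}: if $F$ is totally real and $B$ is a division algebra which splits at exactly $k\geq1$ real places, then $\sigma(\OO^1)$ is discrete and cocompact in $\SL(2,\R)^k$.

\begin{theorem}[Positive Kodaira dimension]\label{main}
For all integers $k\geq1$ and $n\geq2k+1$ there is a compact hypercomplex manifold $M$ of real dimension $4n$, with flat Obata connection, such that
\[
\kappa(M,L)=\begin{cases}k&\text{if }L=\pm I_1,\\-\infty&\text{for every other induced complex structure }L.\end{cases}
\]
More precisely, $(M,I_1)$ admits a holomorphic submersion $f$ onto a $k$-dimensional projective manifold $S$ with ample canonical bundle, such that $K_{(M,I_1)}\cong f^*K_S$ and $R(M,I_1)\cong R(S)$.
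\end{theorem}

\begin{proof}
Set $d=n-k$, so that $d>k$. Let $F$ be a totally real field of degree $d$. For instance, take the subfield of degree $d$ of the $\ell$-th cyclotomic field, where $\ell\equiv1\bmod 2d$ is prime.

The lattice $\OO_F\subset\R^d$ meets every open orthant. So there is $a\in\OO_F$ with $\sigma_j(a)>0$ for $j\leq k$ and $\sigma_j(a)<0$ for $j>k$. Let $B$ be the $F$-algebra generated by $e_1,e_2$ with
\[ e_1^2=-1,\qquad e_2^2=a,\qquad e_1e_2=-e_2e_1, \]
and let $\OO$ be the $\OO_F$-span of $1,e_1,e_2,e_1e_2$. The algebra $B$ splits at $\sigma_1,\dots,\sigma_k$ and becomes $\HH$ at the other $d-k\geq1$ places. Hence (\ref{ass}) holds and $B$ is a division algebra. By the result quoted above, $\sigma(\OO^1)$ is discrete and cocompact.

The subgroup $\Gamma=\{\gamma\in\OO^1\mid\gamma-1\in3\OO\}$ has finite index in $\OO^1$. It acts faithfully on $\OO\cong\Z^{4d}$ by matrices congruent to the identity modulo $3$, so it is torsion-free by Minkowski's lemma. The stabilizers of points of $\mathfrak h^k$ in $\sigma(\Gamma)$ are discrete and compact, hence finite, hence trivial. Thus $\sigma(\Gamma)$ is admissible.

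Proposition~\ref{arith} now gives $M$, of dimension $4(d+k)=4n$. Since $K_S$ is ample, $\kappa(M,I_1)=\kappa(S)=k$. Complex conjugation gives the same value for $-I_1$.
\end{proof}

\begin{corollary}
The manifolds of Theorem~\ref{main} admit no compatible HKT metric, and $(M,I_1)$ admits no balanced metric.
\end{corollary}

\begin{proof}
An HKT metric would force $\kappa\leq0$ by \cite{AI}. For the second claim, let $\eta$ be a K\"ahler form on $S$ representing $c_1(K_S)$. The form $f^*\eta$ is semipositive and non-zero. It is exact because $K_{(M,I_1)}$ is flat. If $\omega$ were the fundamental form of a balanced metric, then $\int_Mf^*\eta\wedge\omega^{2n-1}$ would be positive and would also vanish by Stokes' theorem.
\end{proof}

\begin{example}[Dimension $12$]\label{ex12}
Take $F=\Q(\sqrt2)$ and $a=\sqrt2$, and let $E$ be generated by $u=3+2\sqrt2$. Then
\[ M=\bigl((\Gamma\times E)\ltimes\OO\bigr)\backslash\bigl(\mathrm{GL}^+(2,\R)\times M_2(\R)\times\HH\bigr). \]
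The order $\OO$ acts by translations on the last two factors, and $\Gamma\times E$ acts by left multiplication on all three.

Here the pluricanonical forms can be written down. Let $\Phi$ be a constant holomorphic volume form for $I_1$. It is invariant under $\Gamma$ and $\OO$. The unit $u$ acts on the three factors by the scalars $u$, $u$ and $u^{-1}$, so it multiplies $\Phi$ by $u^2\cdot u^2\cdot u^{-2}=u^2$. If $\varphi$ is an automorphic form of weight $2m$ for $\Gamma$, then (\ref{act}) shows that
\[ \varphi(\tau)\,t^{-2m}\,\Phi^m \]
descends to $M$. By Proposition~\ref{arith}, the plurigenera of $(M,I_1)$ are $P_1=g$ and $P_m=(2m-1)(g-1)$ for $m\geq2$, where $g\geq2$ is the genus of $S$. By Remark~\ref{small}, no smaller dimension can be reached with Theorem~\ref{cmap}.
\end{example}

In the next example $\nabla J\neq0$, so the full generality of Theorem~\ref{CHthm} is used.

\begin{example}[Non-flat Obata connection]
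Let $N$, $W$ and $\Lambda$ be the data of Example~\ref{ex12}. Let $\alpha$ be the pull-back to $N$ of a non-zero holomorphic one-form on $S$. Give $\tilde N=N\times\C/\Z[\sqrt{-1}]$ the product flat connection, and let $\zeta$ be the coordinate on $\C$. Define a complex structure $\tilde J$ whose $(1,0)$-forms are spanned by those of $N$ and the closed form $d\zeta+\bar\alpha$.

The tensor $A=\nabla\tilde J$ is symmetric if and only if $\lambda\circ\tilde J$ is closed for every local parallel one-form $\lambda$. This is clear for forms from $N$, and
\[ d\zeta\circ\tilde J=\sqrt{-1}\,(d\zeta+2\bar\alpha) \]
is closed. So $\tilde N$ is special complex. It has the lattice extension $(W,\Lambda\oplus\Z[\sqrt{-1}])$. The projection $\tilde N\to N$ is a holomorphic submersion with compact connected fibers, and $\LL_{\tilde N}$ is the pull-back of $\LL_N$. Theorem~\ref{cmap} and Lemma~\ref{descent} give a compact hypercomplex manifold of dimension $16$ whose canonical ring for $I_1$ is $R(S)$.

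The endomorphisms $A_X$ take values in the tangent space of the torus factor and vanish on it. Hence $A_XA_Y=0$, and (\ref{obata}) gives
\[ R^{\nabla^0}_{Z^v,X^h}Y^h=\tfrac12\bigl(\tilde J(\nabla_XA)_YZ\bigr)^v. \]
If the Obata connection were flat, we would have $\nabla\nabla\alpha=0$. A local primitive of $\alpha$ on $C$ would then be a polynomial. It is a function of $\tau$, hence homogeneous of degree zero, so it would be constant. This contradicts $\alpha\neq0$.
\end{example}

\section{Curves as canonical models}

In this section we show that the canonical models obtained from Proposition~\ref{arith} are dense in the moduli spaces of curves. We deform an arithmetic surface by Fenchel--Nielsen twists whose matrices are integral over a cubic field. Deforming a group by integral elements of a centralizer is a known device, see for example \cite{BL}.

Let $\OO_0$ be a maximal order in the indefinite quaternion algebra $B_0$ over $\Q$ of discriminant $26$. We fix an isomorphism $B_0\otimes\R\cong M_2(\R)$.

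\begin{lemma}\label{start}
For every $g\geq2$ there is an admissible subgroup $\Gamma_0\subset\OO_0^1$ such that $\Gamma_0\backslash\mathfrak h$ has genus $g$.
\end{lemma}

\begin{proof}
For a maximal order in an indefinite rational quaternion algebra of discriminant $D>1$, the group of units of norm one modulo $\pm1$ is a cocompact Fuchsian group of coarea $\frac{\pi}{3}\prod_{\ell\mid D}(\ell-1)$. Its elliptic points have order $2$ or $3$, and their numbers are
\[ \prod_{\ell\mid D}\left(1-\left(\frac{-4}{\ell}\right)\right)\quad\text{and}\quad\prod_{\ell\mid D}\left(1-\left(\frac{-3}{\ell}\right)\right), \]
see \cite[Chapter IV]{Vi}. For $D=26$ both numbers vanish, since $13\equiv1\bmod12$, and the coarea is $4\pi$. Thus $\OO_0^1/\{\pm1\}$ uniformizes a closed surface of genus two.

A connected covering of degree $g-1$ has genus $g$. The corresponding torsion-free Fuchsian group lifts isomorphically to $\SL(2,\R)$ \cite{Cu}. The lift lies in $\OO_0^1$ because $-1\in\OO_0^1$.
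\end{proof}

Now set
\[ F=\Q(\sqrt[3]{2}),\qquad B=B_0\otimes_\Q F,\qquad\OO=\OO_0\otimes_\Z\OO_F. \]
The field $F$ has one real and one complex place, so (\ref{ass}) holds with $k=1$ and $d=3$. We regard $B$ as a subring of $M_2(\R)$ via $\sigma$. For a hyperbolic element $\gamma\in\SL(2,\R)$, let $Z_\gamma(r)$, $r\in\R$, be the one-parameter subgroup which translates the axis of $\gamma$ by the distance $r$.

\begin{lemma}\label{cent}
If $\gamma\in\OO_0^1$ is hyperbolic, then $\{r\in\R\mid Z_\gamma(r)\in\OO^1\}$ is dense in $\R$.
\end{lemma}

\begin{proof}
The trace of $\gamma$ is an integer of absolute value greater than $2$, so $\Q[\gamma]$ is a real quadratic field. Since $F$ is cubic, $F[\gamma]=F\otimes_\Q\Q[\gamma]$ is a field of degree six. It has two real and two complex places. By Dirichlet's theorem, the unit group of its order $\OO_F[\gamma]\subset\OO$ has rank three.

The reduced norm maps this group to $\OO_F^\times$, which has rank one. Hence $\OO_F[\gamma]\cap\OO^1$ contains a subgroup isomorphic to $\Z^2$. In an eigenbasis of $\gamma$, its elements have the form $\mathrm{diag}(\lambda,\lambda^{-1})$. Their squares form a subgroup of rank two in $Z_\gamma(\R)\cong\R$, and such a subgroup is dense.
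\end{proof}

We also need Thurston's earthquake theorem, in the form proved in \cite{Ke}. Every point of the Teichm\"uller space $\mathcal T_g$ is obtained from a given point $S_0$ by a left earthquake, and every such earthquake is a limit of left twists along weighted simple closed geodesics. Consequently, the surfaces obtained from $S_0$ by a single Fenchel--Nielsen twist, of any length and along any simple closed geodesic, are dense in $\mathcal T_g$.

\begin{theorem}[Density of canonical models]\label{dense}
Let $g\geq2$. The moduli space of curves of genus $g$ contains a dense set of curves $S$ with the following property. There are a compact hypercomplex manifold $M$ of real dimension $16$ with flat Obata connection and a holomorphic submersion $f:(M,I_1)\to S$ such that $K_{(M,I_1)}\cong f^*K_S$ and $R(M,I_1)\cong R(S)$.
\end{theorem}

\begin{proof}
Let $\mathcal A\subset\mathcal T_g$ be the set of marked surfaces uniformized by admissible subgroups of $\OO^1$. By Proposition~\ref{arith}, it suffices to show that $\mathcal A$ is dense.

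Take $\Gamma_0$ as in Lemma~\ref{start} and put $S_0=\Gamma_0\backslash\mathfrak h$. Consider a simple closed geodesic of $S_0$, represented by $\gamma\in\Gamma_0$. Let $S_r$ be the result of twisting $S_0$ by the length $r$ along it. Up to the sign of $r$, the holonomy of $S_r$ lifts to the following homomorphism $\rho_r:\Gamma_0\to\SL(2,\R)$, see \cite{Go}.
\begin{itemize}
\item If the geodesic separates, then $\Gamma_0=G_1*_{\langle\gamma\rangle}G_2$. The map $\rho_r$ is the inclusion on $G_1$ and conjugation by $Z_\gamma(r)$ on $G_2$.
\item If it does not separate, then $\Gamma_0$ is an HNN extension of a subgroup $G_1$, with a stable letter $\delta$ such that $\delta^{-1}\gamma\delta\in G_1$. The map $\rho_r$ is the inclusion on $G_1$, and $\rho_r(\delta)=Z_\gamma(r)\delta$.
\end{itemize}
Since the projectivization of $\rho_r$ is the holonomy of a closed hyperbolic surface, it is faithful, and $\rho_r(\Gamma_0)$ is admissible. If $Z_\gamma(r)\in\OO^1$, then the formulas show that $\rho_r(\Gamma_0)\subset\OO^1$, so $S_r\in\mathcal A$.

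By Lemma~\ref{cent}, this happens for a dense set of $r$. Since $S_r$ depends continuously on $r$, the closure of $\mathcal A$ contains every twist of $S_0$ along every simple closed geodesic. These twists are dense in $\mathcal T_g$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} D.~V.~Alekseevsky, V.~Cort\'es and C.~Devchand, Special complex manifolds, J. Geom. Phys. 42 (2002), 85--105.

\bibitem{AI} B.~Alexandrov and S.~Ivanov, Vanishing theorems on Hermitian manifolds, Differential Geom. Appl. 14 (2001), 251--265.

\bibitem{AT} A.~Andrada and A.~Tolcachier, On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry, arXiv:2307.16673.

\bibitem{BL} S.~Ballas and D.~D.~Long, Constructing thin subgroups of $\SL(n+1,\R)$ via bending, Algebr. Geom. Topol. 20 (2020), 2071--2093.

\bibitem{BDV} M.~L.~Barberis, I.~G.~Dotti and M.~Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, Math. Res. Lett. 16 (2009), 331--347.

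\bibitem{BF} M.~L.~Barberis and A.~Fino, New HKT manifolds arising from quaternionic representations, Math. Z. 267 (2011), 717--735.

\bibitem{Bo} C.~P.~Boyer, A note on hyper-Hermitian four-manifolds, Proc. Amer. Math. Soc. 102 (1988), 157--164.

\bibitem{CH} V.~Cort\'es and K.~Hasegawa, The H/Q-correspondence and a generalization of the supergravity c-map, arXiv:2207.09013.

\bibitem{Cu} M.~Culler, Lifting representations to covering groups, Adv. Math. 59 (1986), 64--70.

\bibitem{FG} E.~Fusi and G.~Gentili, Special metrics in hypercomplex geometry, arXiv:2401.13056.

\bibitem{Go} W.~M.~Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. 85 (1986), 263--302.

\bibitem{In} M.~Inoue, On surfaces of class $\mathrm{VII}_0$, Invent. Math. 24 (1974), 269--310.

\bibitem{IKO} M.~Inoue, S.~Kobayashi and T.~Ochiai, Holomorphic affine connections on compact complex surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 247--264.

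\bibitem{Ke} S.~P.~Kerckhoff, The Nielsen realization problem, Ann. of Math. 117 (1983), 235--265.

\bibitem{Ku} M.~Kuga, Fiber varieties over a symmetric space whose fibers are abelian varieties, Lecture notes, University of Chicago, 1964.

\bibitem{O} M.~Obata, Affine connections on manifolds with almost complex, quaternion or Hermitian structure, Japan. J. Math. 26 (1956), 43--77.

\bibitem{OT} K.~Oeljeklaus and M.~Toma, Non-K\"ahler compact complex manifolds associated to number fields, Ann. Inst. Fourier 55 (2005), 161--171.

\bibitem{SV} A.~Soldatenkov and M.~Verbitsky, Holomorphic Lagrangian fibrations on hypercomplex manifolds, arXiv:1301.0175.

\bibitem{Ve} M.~Verbitsky, Hypercomplex manifolds with trivial canonical bundle and their holonomy, Amer. Math. Soc. Transl. Ser. 2, 221 (2007), 203--211.

\bibitem{Vi} M.-F.~Vign\'eras, Arithm\'etique des alg\`ebres de quaternions, Lecture Notes in Math. 800, Springer, 1980.

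\end{thebibliography}

\end{document}
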